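# A short proof of the Kölsch–Polujan theorem on plateaued d-to-1 functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kölsch and Polujan proved that a plateaued $d$-to-1 function on $\mathbb F_p^n$ with $d>2$ has $d=p^t+1$ with $2t\mid n$, and they determined the amplitudes of its components. We give a short, self-contained proof that treats all primes at once. After an affine normalization, the Walsh coefficients at zero become cyclotomic integers $z_b$ for which $\sum(|z_b|^2-z_b)$ is a nonpositive rational number. This forces every $z_b$ to be $0$ or $1$, and the theorem follows.

## 1. Introduction

Let $p$ be a prime and $n\ge1$. Put $q=p^n$, $V=\mathbb F_p^n$ and $\zeta=e^{2\pi i/p}$. The Walsh transform of $F\colon V\to V$ is
$$
W_F(b,a)=\sum_{x\in V}\zeta^{\langle b,F(x)\rangle-\langle a,x\rangle}.
$$
The function $F$ is *plateaued* if for every $b\ne0$ there is an integer $s_b\ge0$ such that
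$$
|W_F(b,a)|\in\{0,\;p^{(n+s_b)/2}\}\qquad\text{for all }a\in V.
$$
The number $p^{(n+s_b)/2}$ is the *amplitude* of the component $\langle b,F\rangle$. The component is *bent* if $s_b=0$. The *linearity* of $F$ is the maximum of $|W_F(b,a)|$ over all $a$ and all $b\neq 0$, which is the largest amplitude.

For $d\ge2$, we call $F$ *$d$-to-1* if one fibre has size $1$ and all other nonempty fibres have size $d$. In particular, $d\mid q-1$.

**Theorem** (Kölsch–Polujan [1, Theorem 5.2]). *Let $F\colon V\to V$ be plateaued and $d$-to-1, with $d>2$. Then $n$ is even and $d=p^t+1$ for some $t\ge1$ dividing $n/2$. Exactly $(q-1)/d$ components have amplitude $p^{n/2+t}$, and the other $q-1-(q-1)/d$ components are bent. In particular, the linearity of $F$ is $p^{n/2+t}$.*

### Previous work

Several special cases were known earlier. Carlet [2] treated $p=2$, $d=3$. Kölsch, Kriepke and Kyureghyan [3] found the amplitudes for $p=2$ when $d$ is assumed to have the form $2^t+1$. Carlet, Gong and Tan [4] studied quadratic functions of the form $G(x^d)$. For $d=2$, Kölsch and Polujan [5, Theorem 6.4] proved separately that all components are bent.

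To my knowledge, the only previous proof of the full theorem is the one in [1]. It starts from the congruence $W_F(b,0)\equiv1\pmod d$ and the first two moments of $W_F(b,0)$, and then has three stages.

1. It proves that $W_F(b,0)$ is a rational integer. For odd $p$, this uses the explicit form of plateaued Walsh coefficients from [6], quadratic Gauss sums, and a case analysis [1, Lemma 5.1 and Appendix A].
2. It shows that $d$ divides some $p^t+1$, takes the least such $t$, and confines the exponents of the amplitudes to a progression with difference $t$.
3. It derives three linear equations in the unknown multiplicities $N_0,N_1,N_2,\dots$ of the amplitudes. A sign analysis of a suitable combination eliminates all but two unknowns, and the remaining system is solved.

### What is new

The contribution of this note is the proof. We keep the congruence and the two moments, and replace all three stages by one substitution and one inequality. The inequality is the analogue in $\mathbb Z[\zeta]$ of the fact that $z^2\ge z$ for an integer $z$, with equality only at $0$ and $1$.

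The proof has no case distinctions. It does not use Gauss sums, the explicit form of the Walsh coefficients, or their rationality. The same argument gives the result of [5] for $d=2$. Section 2 proves the two elementary lemmas we need, and Section 3 proves the theorem. Section 4 derives the related results of [1] and is not needed for the theorem.

## 2. Two lemmas

Let $R=\mathbb Z[\zeta]$. We use that $\zeta$ has minimal polynomial $\Phi=1+X+\dots+X^{p-1}$. In particular, $R\cap\mathbb Q=\mathbb Z$. For $p=2$ we have $R=\mathbb Z$, and both lemmas are immediate.

**Lemma 1.** *In a nonempty set of elements of $R$, each dividing a power of $p$, some element divides all the others.*

*Proof.* The element $\lambda=1-\zeta$ is prime, since $R/\lambda R\cong\mathbb Z/\Phi(1)\mathbb Z=\mathbb F_p$. Also $\lambda^p\equiv1-\zeta^p=0\pmod p$. So each given element divides a power of the prime $\lambda$, and is therefore a unit times a power of $\lambda$. Take one with the least exponent. ∎

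**Lemma 2.** *Let $z_1,\dots,z_N\in R$. If $\sum_k(|z_k|^2-z_k)$ is a nonpositive rational number, then every $z_k$ is $0$ or $1$.*

*Proof.* Let $T\colon\mathbb Q(\zeta)\to\mathbb Q$ be the trace, so $T(1)=p-1$ and $T(\zeta^j)=-1$ for $p\nmid j$. Since $1=-\sum_{j=1}^{p-1}\zeta^j$, every $z\in R$ can be written as $z=-\sum_{j=1}^{p-1}a_j\zeta^j$ with $a_j\in\mathbb Z$. Then
$$
\begin{aligned}
T(z\bar z-z)&=(p-1)\sum_j a_j^2-2\sum_{i<j}a_ia_j-\sum_j a_j\\
&=\sum_j a_j(a_j-1)+\sum_{i<j}(a_i-a_j)^2\;\ge\;0.
\end{aligned}
$$
Equality holds only if the $a_j$ are all $0$ or all $1$, that is, only if $z\in\{0,1\}$. The sum in the statement has nonpositive trace, so equality holds for every $z_k$. ∎

The ideas behind both lemmas are classical. Lemma 1 expresses the total ramification of $p$ in $\mathbb Q(\zeta)$, a standard tool for difference sets and bent functions [7, 8]. Lemma 2 combines $a(a-1)\ge0$ with the usual sum-of-squares formula for the trace form, of the kind used in [9].

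## 3. Proof of the theorem

Adding a constant to $F$ does not change $|W_F(b,a)|$, so we may assume that $|F^{-1}(0)|=1$. Write $W_b=W_F(b,0)$.

**The moments.** Orthogonality of characters gives
$$
\sum_{b\in V}W_b=q\,|F^{-1}(0)|=q,\qquad
\sum_{b\in V}|W_b|^2=q\,\#\{(x,y):F(x)=F(y)\}=q\bigl(1+d(q-1)\bigr).
$$
For the rest of this section, $b$ ranges over $V\setminus\{0\}$. Removing the term $W_0=q$, we get
$$
\sum_b W_b=0,\qquad \sum_b|W_b|^2=q(q-1)(d-1). \tag{1}
$$

**The substitution.** Grouping the terms of $W_b$ by the fibres of $F$ shows that $W_b\equiv1\pmod{dR}$. As $1/d\notin R$, we have $W_b\ne0$, and hence
$$
W_b\overline{W_b}=p^{n+s_b}.
$$
By Lemma 1, one of the $W_b$ divides all of them. Call it $w$, and write $|w|^2=qp^{s}$ with $s\ge0$. Since $w\equiv W_b\equiv1\pmod{dR}$, the quotient $W_b/w\in R$ is also congruent to $1$. Thus
$$
W_b=w(1-dz_b)\qquad\text{with }z_b\in R. \tag{2}
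$$

**The inequality.** Substituting $dz_b=1-W_b/w$ and using (1), we obtain
$$
d\sum_b z_b=q-1,\qquad d^2\sum_b|z_b|^2=(q-1)+(q-1)(d-1)p^{-s}. \tag{3}
$$
Therefore
$$
\sum_b\bigl(|z_b|^2-z_b\bigr)=\frac{(q-1)(d-1)}{d^2}\,\bigl(p^{-s}-1\bigr)\le0 .
$$
By Lemma 2, every $z_b$ is $0$ or $1$. The left side is then zero, so $s=0$ and $|w|=\sqrt q$.

**Conclusion.** By (3), exactly $(q-1)/d$ of the $z_b$ equal $1$. By (2), the corresponding components have amplitude $(d-1)\sqrt q$, and all others are bent. For any $b$ with $z_b=1$ we get $(d-1)^2=p^{s_b}$, so $d-1=p^t$ for some integer $t\ge0$.

Since $d>2$, we have $t\ge1$. The multiplicative order of $p$ modulo $d$ divides $2t$, because $p^t\equiv-1\pmod d$. It exceeds $t$, because $1<p^j<d$ for $1\le j\le t$. So the order is $2t$, and $d\mid p^n-1$ gives $2t\mid n$. ∎

## 4. Consequences

We keep the notation and the normalization of Section 3.

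**The case $d=2$.** The hypothesis $d>2$ was used only in the last paragraph of the proof. For $d=2$, equation (2) with $z_b\in\{0,1\}$ gives $W_b=\pm w$, where $|w|=\sqrt q$. Hence every component of a plateaued 2-to-1 function is bent, that is, the function is planar. This is [5, Theorem 6.4].

**Monomials.** For $e\ge1$, the map $x\mapsto x^e$ on $\mathbb F_q$ is either a permutation or $\gcd(e,q-1)$-to-1. If it is plateaued, then $\gcd(e,q-1)$ is therefore $1$, $2$, or $p^t+1$ with $t\ge 1$ and $2t\mid n$. This gives [1, Corollary 5.4].

**The exact Walsh values.** Let $d>2$ and $r=n/(2t)$. The automorphism $\zeta\mapsto\zeta^j$, where $p\nmid j$, sends $W_b$ to $W_{jb}$ and preserves the equation $w\bar w=q$. Among the two values $w$ and $-p^tw$ of the $W_b$ with $b\ne0$, only $w$ has modulus $\sqrt q$. So every automorphism fixes $w$, and $w=\pm p^{n/2}$. The congruences $w\equiv1$ and $p^{n/2}\equiv(-1)^r\pmod d$ determine the sign. Thus
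$$
W_F(b,0)\in\bigl\{(-1)^rp^{n/2},\;(-1)^{r+1}p^{n/2+t}\bigr\}\qquad(b\ne0).
$$
In particular, the integrality lemma [1, Lemma 5.1], on which the original proof rests, is now a corollary.

**Differential uniformity.** Let $\delta(u,v)=\#\{x:F(x+u)-F(x)=v\}$. The differential uniformity of $F$ is the maximum of $\delta(u,v)$ over all $v$ and all $u\ne0$. As in [1], we use the fourth-moment identity
$$
\sum_{a,b\in V}|W_F(b,a)|^4=q^2\sum_{u,v\in V}\delta(u,v)^2,
$$
which follows from orthogonality. The terms with $b=0$ on the left contribute $q^4$, as do the terms with $u=0$ on the right. For $b\neq0$ the amplitude is $|W_b|$, so Parseval's identity gives $\sum_a|W_F(b,a)|^4=q^2|W_b|^2$. By (1),
$$
\sum_{u\ne0,\;v}\delta(u,v)^2=q(q-1)(d-1)=p^t\sum_{u\ne0,\;v}\delta(u,v).
$$
Hence the differential uniformity is at least $p^t$, with equality if and only if $\delta(u,v)\in\{0,p^t\}$ for all $u\ne0$ and all $v$. This is [1, Theorem 5.5].

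## References

[1] L. Kölsch and A. Polujan, *The combinatorial structure and value distributions of plateaued functions*, arXiv:2410.00611.

[2] C. Carlet, *Boolean and vectorial plateaued functions and APN functions*, IEEE Trans. Inform. Theory 61 (2015), 6272–6289.

[3] L. Kölsch, B. Kriepke and G. M. Kyureghyan, *Image sets of perfectly nonlinear maps*, Des. Codes Cryptogr. 91 (2023), 1–27; arXiv:2012.00870.

[4] C. Carlet, G. Gong and Y. Tan, *Quadratic zero-difference balanced functions, APN functions and strongly regular graphs*, Des. Codes Cryptogr. 78 (2016), 629–654; arXiv:1410.2903.

[5] L. Kölsch and A. Polujan, *Value distributions of perfect nonlinear functions*, Combinatorica 44 (2024), 231–268; arXiv:2302.03121.

[6] J. Y. Hyun, J. Lee and Y. Lee, *Explicit criteria for construction of plateaued functions*, IEEE Trans. Inform. Theory 62 (2016), 7555–7565.

[7] R. J. Turyn, *Character sums and difference sets*, Pacific J. Math. 15 (1965), 319–346.

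[8] P. V. Kumar, R. A. Scholtz and L. R. Welch, *Generalized bent functions and their properties*, J. Combin. Theory Ser. A 40 (1985), 90–107.

[9] J. W. S. Cassels, *On a conjecture of R. M. Robinson about sums of roots of unity*, J. Reine Angew. Math. 238 (1969), 112–131.
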